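\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\af}{\mathrm{af}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Iaf}{I_\af}
\newcommand{\Waf}{W_\af}
\newcommand{\Xaf}{X_\af}
\newcommand{\Xafz}{X_\af^0}
\newcommand{\Xafp}{X_\af^+}
\newcommand{\Phiafp}{\Phi^{\af+}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tal}{\widetilde{\alpha}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\mcr}[1]{\lfloor #1\rfloor}
\newcommand{\QB}{\mathrm{QB}}
\newcommand{\QLS}{\mathrm{QLS}}
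\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title[The uniform model for Kirillov--Reshetikhin crystals]
{A short proof of the uniform model for\\ Kirillov--Reshetikhin crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lenart, Naito, Sagaki, Schilling and
Shimozono that quantum Lakshmibai--Seshadri paths realize tensor products of
one-column Kirillov--Reshetikhin crystals in every untwisted affine type. One
induction on the height of a root identifies the covers of Littelmann's
level-zero weight poset with the edges of the parabolic quantum Bruhat graph.
The crystal isomorphisms are then deduced from highest weight theory, by writing
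a level-zero weight as a limit of rescaled weights of level one. The proof needs
neither the lift to the affine Bruhat order, nor the Diamond Lemmas, nor the
level-zero theorems of Naito--Sagaki and Beck--Nakajima.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The purpose of this paper is to simplify the proof of the uniform model for
one-column Kirillov--Reshetikhin (KR) crystals found by Lenart, Naito, Sagaki,
Schilling and Shimozono \cite{LNSSS}. The model is the set $\QLS(\la)$ of quantum
Lakshmibai--Seshadri (LS) paths, which is defined in terms of the parabolic
quantum Bruhat graph (PQBG). Their theorem \cite[Theorem~4.2]{LNSSS} says that
$\QLS(\la)$ is a regular crystal, that it is a one-column KR crystal when $\la$ is
fundamental, and that sums of fundamental weights correspond to tensor products.
It rests on their description of the covers in Littelmann's level-zero weight
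poset \cite[Theorem~3.4]{LNSSS}. We prove both results in full, for all untwisted
affine types. Their applications to the energy function, the quantum alcove model
and Macdonald polynomials are not revisited here.

The existing proof has two parts. The first identifies quantum LS paths with
classical projections of level-zero LS paths. For this the PQBG is lifted to the
affine Bruhat order by means of Peterson's coset representatives, Diamond Lemmas
are deduced, and these are used to construct a second lift, to the level-zero
weight poset \cite{LNSSS.I,LNSSS.II}. The second part is the identification of
projected LS paths with tensor products of KR crystals, which occupies three
papers of Naito and Sagaki \cite{NS1,NS2,NS3}. It uses similarity maps for
extremal weight crystals, together with the embedding theorem of Beck and
Nakajima \cite{BN}. There is another proof of the first part in \cite{LNSSS.R},
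but it depends on the Diamond Lemmas and on the second part. The later theory of
semi-infinite LS paths \cite{INS}, including its recent extension to twisted
types \cite{AdK}, also relies on diamond lemmas and on \cite{BN}.

We replace both parts. In the first, we attach an integer to each generating
relation $\mu<r_\beta\mu$ of the weight poset. This integer is the value of a
cocycle, so it is easy to follow when $\beta$ is lowered by a simple reflection.
It equals $1$ exactly for covers, and writing out this condition gives the
definition of the PQBG. In the second, the main idea is that
\[
\la=\lim_{N\to\infty}\tfrac1N(N\la+\La_0).
\]
The weight $N\la+\La_0$ has level one, so it is conjugate to a dominant weight,
and the classical path model applies to it. Root operators are continuous and
commute with rescaling. Hence the information as to which monomials in these
operators annihilate a path passes to the limit. This information determines the
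crystals in question once they are known to be connected, and we prove
connectedness by maximizing the $L^2$-norm of a path.

The results that we quote are listed in Section~\ref{s:quoted}. They are the
foundations of the path model and of extremal weight crystals, and Kashiwara's
construction of the level-zero fundamental representations. All of them underlie
the existing proof as well, and none compares paths with representations at level
zero. Several of our techniques have precedents. Continuity and stretching of
paths are due to Littelmann \cite{Li}, who used them for dominant weights.
Kashiwara \cite{K96}, and at level zero Naito and Sagaki \cite{NS1}, compared
crystal bases with paths by stretching. Maximizing the norm of the \emph{weight}
is the usual way to find extremal elements \cite{K94,AK}. Our cocycle is a variant
of the generic and twisted length functions of Lusztig \cite{Lu} and
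Dyer~\cite{Dy}.

Section~\ref{s2} fixes notation and states the quoted results.
Section~\ref{s3} lifts the PQBG to the level-zero weight poset. In
Section~\ref{s4} we state and prove the theorem on KR crystals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{s2}

\subsection{Affine roots and weights}

We mostly keep the notation of \cite{LNSSS}. Fix an untwisted affine root datum
with nodes $\Iaf=I\sqcup\{0\}$, simple roots $\al_i$, null root $\delta$, Weyl
group $\Waf=\langle r_i\mid i\in\Iaf\rangle$ and weight lattice
$\Xaf=\BZ\delta\oplus\bigoplus_{i\in\Iaf}\BZ\La_i$. The finite root system $\Phi$
has Weyl group $W$, highest root $\theta=\delta-\al_0$ and weight lattice
$X=\bigoplus_{i\in I}\BZ\om_i$. The set of positive real roots is
$\Phiafp=\Phi^+\sqcup(\Phi+\BZ_{>0}\delta)$. We write $\Xafp$ and $X^+$ for the
dominant weights of the affine and the finite system respectively.

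Identifying $\om_i$ with $\La_i-\mathrm{level}(\La_i)\La_0$, we write the lattice
of level-zero weights as $\Xafz=X\oplus\BZ\delta$. Let $\cl$ be the projection to
$X$, and put $\tal_i=\cl(\al_i)$. We have $\cl\circ r_i=s_i\circ\cl$, where
$s_i\in W$ is the reflection in $\tal_i$. For $\beta\in\Phiafp$ and $\mu$ of level
zero,
\begin{equation}\label{e:pairing}
\pair{\beta^\vee}{\mu}=\pair{\cl(\beta)^\vee}{\cl(\mu)},\qquad
\pair{\beta^\vee}{\La_0}\ge0 .
\end{equation}

Suppose that $\nu\in\BR\otimes\Xaf$ has positive level. Then
$\Inv(\nu)=\{\beta\in\Phiafp\mid\pair{\beta^\vee}{\nu}<0\}$ is finite. If it is
nonempty, it contains a simple root $\al_i$, and
$\Inv(r_i\nu)=r_i(\Inv(\nu)\setminus\{\al_i\})$. So there are
$i_1,\dots,i_n\in\Iaf$ such that, with $v_j=r_{i_j}\cdots r_{i_1}$ and
$\beta_j=v_{j-1}^{-1}\al_{i_j}$,
\begin{equation}\label{e:tits}
v_n\nu\ \text{ is dominant}\qquad\text{and}\qquad
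\Inv(\nu)=\{\beta_1,\dots,\beta_n\}.
\end{equation}

\subsection{The parabolic quantum Bruhat graph}

Given $\la\in X^+$, put $J=\{i\in I\mid\pair{\al_i^\vee}{\la}=0\}$. Let $W_J$ and
$\Phi_J$ be the corresponding parabolic subgroup and root subsystem, and let
$2\rho$ and $2\rho_J$ be the sums of the roots in $\Phi^+$ and $\Phi_J^+$. The
weight $2\rho-2\rho_J$ is dominant and, like $\la$, has stabilizer $W_J$. Write
$\mcr{v}$ for the shortest element of $vW_J$. We identify the set $W^J$ of these
elements with $W\la$.

The graph $\QB(W^J)$ has vertex set $W^J$. For $w\in W^J$ and
$\gamma\in\Phi^+\setminus\Phi_J^+$, it has an edge
$w\xrightarrow{\gamma}\mcr{wr_\gamma}$ in two cases: a \emph{Bruhat edge} if
$\ell(wr_\gamma)=\ell(w)+1$, and a \emph{quantum edge} if
\[
\ell(\mcr{wr_\gamma})=\ell(w)+1-\pair{\gamma^\vee}{2\rho-2\rho_J}.
\]
The case $J=\emptyset$ goes back to \cite{BFP}.

\subsection{Paths and root operators}

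A \emph{path} is a continuous piecewise linear map $\pi:[0,1]\to\BR\otimes\Xaf$
with $\pi(0)=0$. Its weight is $\wt(\pi)=\pi(1)$. We put $\pi_\nu(t)=t\nu$, and
write $\pi_1*\cdots*\pi_p$ for the concatenation in which each factor takes time
$1/p$. For $i\in\Iaf$ let
\[
H(t)=H_i^\pi(t)=\pair{\al_i^\vee}{\pi(t)},\qquad
M(t)=\min_{[0,t]}H,\qquad M^*(t)=\min_{[t,1]}H,\qquad m=\min_{[0,1]}H .
\]
Littelmann's operator $e_i$ applies $r_i$ to the direction of $\pi$ at those times
when $M$ is falling from $m+1$ to $m$; it gives $\bzero$ if $m>-1$. The operator
$f_i$ does the same at the times when $M^*$ is rising from $m$ to $m+1$; it gives
$\bzero$ if $H(1)-m<1$. For all paths to which we apply these operators, $H(1)$
and the local minima of $H$ are integers. The times in question then form one
interval, as in the definition used in \cite{LNSSS}.

The operator $e_i$ replaces $M$ by $\max\{M,m+1\}$, and $f_i$ replaces $M^*-m$ by
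$\max\{M^*-m-1,0\}$. So the string lengths are $\ve_i(\pi)=-m$ and
$\vp_i(\pi)=H(1)-m$, and iteration gives the known formulas (cf.~\cite{BBO})
\begin{equation}\label{e:ops}
\begin{aligned}
(e_i^k\pi)(t)&=\pi(t)+\max\{0,\,m+k-M(t)\}\,\al_i &&(0\le k\le\ve_i(\pi)),\\
(f_i^k\pi)(t)&=\pi(t)-\min\{k,\,M^*(t)-m\}\,\al_i &&(0\le k\le\vp_i(\pi)).
\end{aligned}
\end{equation}
For paths in $\BR\otimes X$ one uses $\tal_i$ and $s_i$ in place of $\al_i$ and
$r_i$. Then $\cl$ commutes with the root operators.

\begin{definition}[\cite{Li}]\label{d:LS}
Let $\la\in\Xaf$. The orbit $\Waf\la$ carries the partial order generated by
\[
\mu<r_\beta\mu\qquad(\beta\in\Phiafp,\ \pair{\beta^\vee}{\mu}>0).
\]
Every cover has the form $\mu\lessdot r_\beta\mu$ for a unique such $\beta$, called
its \emph{label}. A \emph{$\sigma$-chain} is a chain of covers, each satisfying
$\sigma\pair{\beta^\vee}{\mu}\in\BZ$. An \emph{LS path of shape $\la$} is given by
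weights $\nu_1>\dots>\nu_s$ in $\Waf\la$ and rational numbers
$0=\sigma_0<\dots<\sigma_s=1$, such that for each $k<s$ some $\sigma_k$-chain leads
from $\nu_{k+1}$ up to $\nu_k$. It is the path with derivative $\nu_k$ on
$(\sigma_{k-1},\sigma_k)$. The set of these paths is denoted by $\BB(\la)$.
\end{definition}

\subsection{Path crystals and extremal weight crystals}\label{s:quoted}

In all our crystals $\ve_i$ and $\vp_i$ are the string lengths, and tensor products
follow Kashiwara's convention. A map of crystals is \emph{strict} if it commutes
with all $e_i$ and $f_i$, where only $\bzero$ is sent to $\bzero$. For
$\nu\in\Xaf$, let $\CB(\nu)$ be the crystal basis of the extremal weight module
$V(\nu)$, and let $u_\nu\in\CB(\nu)$ correspond to its generator. For
$\La\in\Xafp$, the crystals $\CB(\La)$ and $\CB(-\La)$ are the usual highest and
lowest weight crystals. We use the following five facts.

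\begin{enumerate}
\item[(F1)] \cite[\S\S2, 4]{Li} For $\la\in\Xaf$, the set
$\BB(\la)\sqcup\{\bzero\}$ is stable under the root operators, which make
$\BB(\la)$ a crystal. For $\pi\in\BB(\la)$, the local minima of $H_i^\pi$ are
integers. On concatenations of LS paths, the root operators obey the tensor
product rule.

\item[(F2)] \cite{J,K96} If $\La\in\Xafp$, then $\BB(\La)\cong\CB(\La)$ with
$\pi_\La\mapsto u_\La$. Dually, $\BB(-\La)\cong\CB(-\La)$ with
$\pi_{-\La}\mapsto u_{-\La}$.

\item[(F3)] \cite[\S\S2, 3, 8]{K94} If $\xi,\zeta\in\Xafp$, then for either sign
there is an isomorphism from the connected component of
$u_\xi\otimes u_{\pm\zeta}$ in $\CB(\xi)\otimes\CB(\pm\zeta)$ to that of
$u_{\xi\pm\zeta}$ in $\CB(\xi\pm\zeta)$, matching these two elements.

\item[(F4)] \cite[\S8]{K94}, \cite[\S3.1]{K02} If $\La\in\Xafp$ and $v\in\Waf$,
then $\CB(v\La)\cong\CB(\La)$.

\item[(F5)] \cite[Theorem~5.17]{K02} For $i\in I$, the level-zero fundamental
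representation $W(\om_i)$, a finite-dimensional quotient of $V(\om_i)$, has a
crystal basis $B^{i,1}$ with weights in $X$. It is connected and has exactly one
element $b_i$ of weight $\om_i$. The quotient map induces a strict map
$\CB(\om_i)\to B^{i,1}$ with $u_{\om_i}\mapsto b_i$.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A direct lift of the parabolic quantum Bruhat graph}\label{s3}

\subsection{Covers in the level-zero weight poset}

In this section $\la\in X^+$ is fixed. The \emph{level-zero weight poset}
$\Xafz(\la)$ is the orbit $\Waf\la$, ordered as in Definition~\ref{d:LS}. The map
$\cl$ sends it onto $W\la=W^J$. The following is \cite[Theorem~3.4]{LNSSS}.

\begin{theorem}\label{t:lift}
Let $\mu\in\Xafz(\la)$ and $w=\cl(\mu)\in W^J$. The edges
$w\xrightarrow{\gamma}w'$ of $\QB(W^J)$ that start at $w$ are in bijection with
the covers $\mu\lessdot\nu$. A Bruhat edge corresponds to the cover with label
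$w\gamma\in\Phi^+$, and a quantum edge to the cover with label
$\delta+w\gamma\in\delta-\Phi^+$. In both cases $\cl(\nu)=w'$.
\end{theorem}

\subsection{A length cocycle}

For $\mu\in\Xafz(\la)$ with $\cl(\mu)=w\in W^J$, put
\[
\widehat\mu=w(2\rho-2\rho_J)+\ell(w)\,\delta .
\]
For $g\in\Waf$, the weights $\widehat{g\mu}$ and $g\widehat\mu$ have the same
classical part. Define $L(g,\mu)\in\BZ$ by
\[
\widehat{g\mu}-g\widehat\mu=L(g,\mu)\,\delta .
\]
Since $\Waf$ fixes $\delta$, we have
\begin{equation}\label{e:cocycle}
L(gh,\mu)=L(g,h\mu)+L(h,\mu).
\end{equation}

\begin{lem}\label{l:simple}
For every $i\in\Iaf$ we have $L(r_i,\mu)=\sgn\pair{\al_i^\vee}{\mu}$, where
$\sgn0=0$.
\end{lem}

\begin{proof}
Put $S(\al)=\sgn\pair{\al^\vee}{\mu}$ for $\al\in\Phi$. The roots with $S(\al)=1$
are those in $w(\Phi^+\setminus\Phi_J^+)$, so
\[
w(2\rho-2\rho_J)=\sum_{\al\in\Phi^+}S(\al)\,\al,\qquad
\ell(w)=\#\{\al\in\Phi^+\mid S(\al)=-1\}.
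\]
For $v\in W$, the length of $\mcr{vw}$ is given by the same count over
$v^{-1}\Phi^+$. Hence
\[
\ell(\mcr{vw})-\ell(w)=\sum_{\al\in\Phi^+,\ v\al\in\Phi^-}S(\al).
\]
Taking $v=r_i$ settles the case $i\in I$. For $\al\in\Phi^+\setminus\{\theta\}$,
the number $\pair{\theta^\vee}{\al}$ is $1$ if $r_\theta\al\in\Phi^-$ and $0$
otherwise. So all terms with $\al\ne\theta$ cancel in
\[
L(r_0,\mu)=\ell(\mcr{r_\theta w})-\ell(w)-\pair{\theta^\vee}{w(2\rho-2\rho_J)},
\]
and what remains is $S(\theta)-2S(\theta)=\sgn\pair{\al_0^\vee}{\mu}$.
\end{proof}

The next lemma is a form of \cite[Lemma~4.1]{Li}; we include a proof.

\begin{lem}\label{l:transport}
Suppose that $\mu<\nu$ and $r_i\mu<r_i\nu$, and that $\pair{\al_i^\vee}{\mu}$ and
$\pair{\al_i^\vee}{\nu}$ are both positive or both negative. Then
$\mu\lessdot\nu$ if and only if $r_i\mu\lessdot r_i\nu$.
\end{lem}

\begin{proof}
Applying $r_i$ preserves every generating relation whose root is not $\al_i$.
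Hence the maps $\xi\mapsto\xi^+=\max\{\xi,r_i\xi\}$ and
$\xi\mapsto\xi^-=\min\{\xi,r_i\xi\}$ are weakly order-preserving. The hypothesis is
symmetric in the two pairs, so it suffices to assume $\mu<\xi<\nu$ and to find an
element strictly between $r_i\mu$ and $r_i\nu$.

In the positive case we have $r_i\mu\le\xi^+\le r_i\nu$, and $\xi^+\ne r_i\nu$
because $\xi<\nu<r_i\nu$. Thus $\xi^+$ will do unless $\xi^+=r_i\mu$. In that event
$\xi=r_i\mu$, so $r_i\mu<\nu<r_i\nu$. The negative case is the same argument in the
reversed order, using $\xi^-$.
\end{proof}

\begin{prop}\label{p:cover}
Let $\beta\in\Phiafp$ and $\pair{\beta^\vee}{\mu}>0$. Then $L(r_\beta,\mu)\ge1$,
with equality if and only if $\mu\lessdot r_\beta\mu$.
\end{prop}

\begin{proof}
Put $\nu=r_\beta\mu$. We use induction on the height of $\beta$, for all $\mu$ at
once. If $\beta=\al_i$, then $L(r_\beta,\mu)=1$ by Lemma~\ref{l:simple}. Since
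$\mu-\nu\in\BZ\al_i$, every step of a chain from $\mu$ to $\nu$ has root $\al_i$,
and so $\mu\lessdot\nu$.

Otherwise choose $i\in\Iaf$ with $\pair{\al_i^\vee}{\beta}>0$. Then
$\beta'=r_i\beta$ is a positive root of smaller height, and
$r_i\mu<r_{\beta'}r_i\mu=r_i\nu$. The integers $a=\pair{\al_i^\vee}{\mu}$ and
$b=\pair{\al_i^\vee}{\nu}$ satisfy $a>b$. Applying \eqref{e:cocycle} and
Lemma~\ref{l:simple} to $r_\beta=r_ir_{\beta'}r_i$, we get
\[
L(r_\beta,\mu)=L(r_{\beta'},r_i\mu)+\sgn a-\sgn b .
\]
If $a$ and $b$ are both positive or both negative, the induction hypothesis and
Lemma~\ref{l:transport} finish the proof. If $a\ge0\ge b$, then
$L(r_\beta,\mu)\ge2$ by induction. In this case $\mu\le r_i\mu<r_i\nu\le\nu$, and
one of the outer inequalities is strict, so $\nu$ does not cover $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lift}}

The roots $\beta\in\Phiafp$ with $\pair{\beta^\vee}{\mu}>0$ are the roots
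$\beta=w\gamma+n\delta$ with $\gamma\in\Phi^+\setminus\Phi_J^+$ and $n\ge\chi$,
where $\chi=0$ if $w\gamma\in\Phi^+$ and $\chi=1$ otherwise. We have
$\cl(r_\beta\mu)=\mcr{wr_\gamma}$, and the definition of $L$ gives
\[
L(r_\beta,\mu)=D+nc,\qquad\text{where}\quad
D=\ell(\mcr{wr_\gamma})-\ell(w),\quad c=\pair{\gamma^\vee}{2\rho-2\rho_J}>0 .
\]
By Proposition~\ref{p:cover} we have $D+\chi c\ge1$, and $\beta$ labels a cover if
and only if $n=\chi$ and $D+\chi c=1$. It remains to compare this with the
definition of $\QB(W^J)$.

If $\chi=1$, then $wr_\gamma<w$, so $\gamma$ gives no Bruhat edge, and $D+c=1$ is
the condition for a quantum edge. If $\chi=0$, then $D\ge1$, so $\gamma$ gives no
quantum edge, and a Bruhat edge forces $D=1$. Conversely, let $\chi=0$ and $D=1$.
Since $w<wr_\gamma$ and $\mcr{\,\cdot\,}$ preserves the Bruhat order
\cite[Proposition~2.5.1]{BB}, the element $\mcr{wr_\gamma}$ covers $w$. So it
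equals $wr_{\gamma'}$ for some $\gamma'\in\Phi^+$. Now
$r_{\gamma'}\la=r_\gamma\la\ne\la$ gives $\gamma'=\gamma$, and we have a Bruhat
edge. (This last observation is also made in \cite[\S3.1]{LNSSS.R}.) \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The path model for KR crystals}\label{s4}

\subsection{Quantum LS paths}

\begin{definition}[\cite{LNSSS}]
Let $\la\in X^+$. A \emph{directed $\sigma$-path} is a directed path in $\QB(W^J)$
all of whose labels $\gamma$ satisfy $\sigma\pair{\gamma^\vee}{\la}\in\BZ$. A
\emph{quantum LS path of shape $\la$} is given by $x_1,\dots,x_s\in W^J$ and
rational numbers $0=\sigma_0<\dots<\sigma_s=1$, such that for each $k<s$ we have
$x_k\ne x_{k+1}$ and some directed $\sigma_k$-path leads from $x_{k+1}$ to $x_k$.
It is the path in $\BR\otimes X$ with derivative $x_k\la$ on
$(\sigma_{k-1},\sigma_k)$.
\end{definition}

The set $\QLS(\la)$ of these paths contains $\eta_\la=\cl(\pi_\la)$. It is finite,
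because the denominators of the $\sigma_k$ are bounded. We can now state the main
theorem, which is \cite[Theorem~4.2]{LNSSS}.

\begin{theorem}\label{t:main}
\mbox{}
\begin{enumerate}
\item For $\la\in X^+$, the root operators $e_i,f_i$ $(i\in\Iaf)$ and the map $\wt$
make $\QLS(\la)$ a regular crystal with weight lattice $X$.
\item For $i\in I$, the crystal $\QLS(\om_i)$ is isomorphic to the crystal basis
$B^{i,1}$ of $W(\om_i)$.
\item For any $i_1,\dots,i_p\in I$ there is an isomorphism of crystals
\[
\QLS(\om_{i_1}+\dots+\om_{i_p})\cong
\QLS(\om_{i_1})\otimes\dots\otimes\QLS(\om_{i_p}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The crystals $B^{i,1}$ are the one-column KR crystals. A crystal is
\emph{regular} if its restriction to every proper subset of $\Iaf$ is the crystal
of an integrable module.
\end{remark}

The first step of the proof follows from Theorem~\ref{t:lift} just as in
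\cite{LNSSS}.

\begin{prop}\label{p:proj}
We have $\QLS(\la)=\cl(\BB(\la))$. Hence, by {\rm(F1)}, $\QLS(\la)$ is a crystal,
and concatenation of quantum LS paths realizes the tensor product.
\end{prop}

\begin{proof}
If an edge with label $\gamma$ corresponds to the cover $\mu\lessdot r_\beta\mu$,
then $\pair{\beta^\vee}{\mu}=\pair{\gamma^\vee}{\la}$. So $\cl$ matches the
$\sigma$-chains starting at $\mu$ with the directed $\sigma$-paths starting at
$\cl(\mu)$. Thus an LS path projects to a quantum LS path, once equal consecutive
directions are merged. Conversely, given a quantum LS path, choose $\nu_s$ with
$\cl(\nu_s)=x_s$ and lift the directed $\sigma_k$-paths for $k=s-1,\dots,1$ in
turn. This gives an LS path with the required projection.
\end{proof}

\subsection{Connectedness}

\begin{prop}\label{p:conn}
For $\la_1,\dots,\la_p\in X^+$, the crystal $\QLS(\la_1)*\dots*\QLS(\la_p)$ is
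connected, and $\eta_{\la_1}*\dots*\eta_{\la_p}$ is its only element of weight
$\la_1+\dots+\la_p$.
\end{prop}

\begin{proof}
The weight of a path in $\QLS(\la)$ is an average of its directions $x_k\la$, and
$\la-x_k\la$ is a nonzero sum of positive roots unless $x_k=1$. This gives the
second assertion.

Let $C$ be a connected component. Fix a $W$-invariant Euclidean norm on
$\BR\otimes X$, and let $C_0$ be the set of $\eta\in C$ for which
$\int_0^1|\eta(t)|^2\,dt$ is largest. For $i\in\Iaf$ put
$E_i\eta=e_i^{\ve_i(\eta)}\eta$. By \eqref{e:ops} we have
$(E_i\eta)(t)=\eta(t)-M(t)\tal_i$. Therefore
\[
|(E_i\eta)(t)|^2-|\eta(t)|^2=|\tal_i|^2\,M(t)\,\bigl(M(t)-H(t)\bigr)\ge0,
\]
since $M\le0$ and $M\le H$. If $\eta\in C_0$, it follows that $E_i\eta\in C_0$, and
that $H=M$ wherever $M<0$. As $M$ is weakly decreasing, we conclude:
\begin{itemize}
\item[$(*)$] if $\eta\in C_0$ and $H_i^\eta(\tau)<0$, then on $[\tau,1]$ the function
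$H_i^\eta$ is weakly decreasing and $E_i\eta=s_i\eta$.
\end{itemize}

Choose $\eta\in C_0$ whose weight is maximal in the dominance order, and let
$i\in I$. Then $E_i\eta=\eta$, so $H_i^\eta\ge0$. We claim that $H_i^\eta$ is weakly
increasing. It suffices to prove this on $[\tau,1]$ whenever $H_i^\eta(\tau)>0$.

Put $\nu=N\eta(\tau)+\La_0$, with $N$ so large that $\delta-\al_i\in\Inv(\nu)$, and
take $i_j,v_j,\beta_j$ as in \eqref{e:tits}. By \eqref{e:pairing} we have
$\pair{\beta_j^\vee}{\eta(\tau)}<0$ for all $j$. Let
$\eta^{(j)}=E_{i_j}\cdots E_{i_1}\eta\in C_0$. Suppose that
$\eta^{(j-1)}=\cl(v_{j-1}\eta)$ on $[\tau,1]$, as is the case for $j=1$. On this
interval we then have
\[
\pair{\al_{i_j}^\vee}{\eta^{(j-1)}(t)}=\pair{\beta_j^\vee}{\eta(t)}.
\]
By $(*)$, this function is weakly decreasing there, and
$\eta^{(j)}=\cl(v_j\eta)$ there. By induction this holds for all $j$, and the index
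with $\beta_j=\delta-\al_i$ gives the claim.

Thus every direction of $\eta$ is dominant, which forces
$\eta=\eta_{\la_1}*\dots*\eta_{\la_p}$. So this path lies in every component.
\end{proof}

\subsection{From positive level to level zero}

\begin{definition}
Let $b$ and $b'$ be elements of two crystals, each with weights in $\Xaf$ or in $X$.
We write $b\sim b'$ if, for every monomial $F$ in the operators $e_i,f_i$
$(i\in\Iaf)$, we have $Fb=\bzero$ if and only if $Fb'=\bzero$.
\end{definition}

Equivalent elements have the same $\ve_i$ and $\vp_i$. If $Fb$ and $Fb'$ are both
nonzero, then $b\sim b'$ if and only if $Fb\sim Fb'$. An element is equivalent to
its image under a strict map. Finally, $b_1\sim b_1'$ and $b_2\sim b_2'$ imply
$b_1\otimes b_2\sim b_1'\otimes b_2'$, because the tensor product rule consults only
$\ve_i$ and $\vp_i$.

\begin{lem}\label{l:limit}
Let $\pi,\pi'$ and $\pi_N,\pi_N'$ $(N\ge1)$ be concatenations of LS paths. Suppose
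that $\pi_N\sim\pi_N'$ for all $N$, and that $\pi_N/N\to\pi$ and $\pi_N'/N\to\pi'$
uniformly. Then $\pi\sim\pi'$.
\end{lem}

\begin{proof}
Since $\ve_i=-\min H_i$, we have
$\ve_i(\pi)=\lim\ve_i(\pi_N)/N=\lim\ve_i(\pi_N')/N=\ve_i(\pi')$. So $e_i$
annihilates both of $\pi,\pi'$ or neither. In the second case put
$k_N=\min\{N,\ve_i(\pi_N)\}$. Then $k_N/N\to1$ and
$e_i^{k_N}\pi_N\sim e_i^{k_N}\pi_N'$. By \eqref{e:ops},
\[
\tfrac1N\,e_i^{k_N}\pi_N\to e_i\pi\qquad\text{and}\qquad
\tfrac1N\,e_i^{k_N}\pi_N'\to e_i\pi'
\]
uniformly. Hence the pair $(e_i\pi,e_i\pi')$ again satisfies the hypothesis of the
lemma. The same argument applies to $f_i$, with $\vp_i$ in place of $\ve_i$. Now use
induction on the length of the monomial.
\end{proof}

\begin{prop}\label{p:line}
If $\nu\in\Xaf$ has nonnegative level, then $\pi_\nu\sim u_\nu$.
\end{prop}

\begin{proof}
If the level is positive, then $\nu\in\Waf\La$ for some $\La\in\Xafp$ by
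\eqref{e:tits}. By (F4) and (F2) we have $\CB(\nu)\cong\CB(\La)\cong\BB(\La)$. The
weight $\nu$ has multiplicity one in $\CB(\La)$, so $u_\nu$ corresponds to
$\pi_\nu$.

If the level is zero, write $\nu=\xi-\zeta$ with $\xi,\zeta\in\Xafp$. The first
case, (F3) and (F2) give
\[
\pi_{N\nu+\La_0}\sim u_{N\nu+\La_0}\sim u_{N\xi+\La_0}\otimes u_{-N\zeta}
\sim\pi_{N\xi+\La_0}*\pi_{-N\zeta}.
\]
By Lemma~\ref{l:limit}, $\pi_\nu\sim\pi_\xi*\pi_{-\zeta}$. By (F2) and (F3) again,
$\pi_\xi*\pi_{-\zeta}\sim u_\xi\otimes u_{-\zeta}\sim u_\nu$.
\end{proof}

\begin{prop}\label{p:sum}
If $\la,\mu\in X^+$, then $\pi_\la*\pi_\mu\sim\pi_{\la+\mu}$.
\end{prop}

\begin{proof}
Put $\nu=N\la+\La_0$ and $\kappa=N\mu$. By Lemma~\ref{l:limit}, it suffices to show
that $\pi_\nu*\pi_\kappa\sim\pi_{\nu+\kappa}$ for each $N$.

Take $i_j,v_j,\beta_j$ for $\nu$ as in \eqref{e:tits}. By \eqref{e:pairing} we have
$\pair{\beta_j^\vee}{\la}<0$. So $\cl(\beta_j)\in\Phi^-$, and hence
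$\pair{\beta_j^\vee}{\kappa}\le0$. Thus $\al_{i_j}^\vee$ is nonpositive on both
$v_{j-1}\nu$ and $v_{j-1}\kappa$. By \eqref{e:ops}, if $H_i^\pi$ is weakly
decreasing, then $e_i^k\pi=r_i\pi$ for $k=-\pair{\al_i^\vee}{\pi(1)}$. Applying this
for $j=1,\dots,n$, we obtain a single monomial $F$ such that
\[
F(\pi_\nu*\pi_\kappa)=\pi_\La*\pi_{\kappa'},\qquad
F\pi_{\nu+\kappa}=\pi_{\La+\kappa'},
\]
where $\La=v_n\nu$ is dominant and $\kappa'=v_n\kappa$ has level zero. Write
$\kappa'=\xi-\zeta$ with $\xi,\zeta\in\Xafp$. By Proposition~\ref{p:line} and (F3),
\[
\pi_\La*\pi_{\kappa'}\sim u_\La\otimes u_{\kappa'}
\sim u_\La\otimes u_\xi\otimes u_{-\zeta}
\sim u_{\La+\xi}\otimes u_{-\zeta}
\sim u_{\La+\kappa'}\sim\pi_{\La+\kappa'}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

A standard observation turns equivalences into isomorphisms.

\begin{lem}\label{l:rigid}
Let $B,B'$ be connected crystals with weights in $X$. Suppose that $b\in B$ and
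$b'\in B'$ are each the only element of their weight, and that $b\sim b'$. Then
$B\cong B'$.
\end{lem}

\begin{proof}
Let $F,G$ be monomials that do not annihilate $b$. Let $G^{-1}$ be obtained by
reversing $G$ and interchanging each $e_i$ with $f_i$. Then $Fb=Gb$ if and only if
$G^{-1}Fb\ne\bzero$ and $G^{-1}F$ has total weight $0$ in $X$. The same criterion
holds for $b'$, so $Fb=Gb$ if and only if $Fb'=Gb'$. By connectedness,
$Fb\mapsto Fb'$ is a well-defined strict bijection $B\to B'$. It preserves weights,
since $\pair{\al_i^\vee}{\wt}=\vp_i-\ve_i$.
\end{proof}

By Propositions~\ref{p:proj} and~\ref{p:line} and (F5), we have
\[
\eta_{\om_i}\sim\pi_{\om_i}\sim u_{\om_i}\sim b_i .
\]
The remaining hypotheses of Lemma~\ref{l:rigid} hold for $\QLS(\om_i)$ by
Proposition~\ref{p:conn}, and for $B^{i,1}$ by (F5). This proves (2).

Let $\la=\om_{i_1}+\dots+\om_{i_p}$. Using Proposition~\ref{p:sum} repeatedly and
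then applying $\cl$, we get
\[
\eta_\la\sim\eta_{\om_{i_1}}\otimes\dots\otimes\eta_{\om_{i_p}} .
\]
Now (3) follows from Proposition~\ref{p:conn} and Lemma~\ref{l:rigid}.

Finally, $\QLS(0)$ is the trivial crystal, and every other $\la\in X^+$ is a sum as
above. By (2) and (3), $\QLS(\la)$ is then isomorphic to the crystal basis of the
integrable module $W(\om_{i_1})\otimes\dots\otimes W(\om_{i_p})$. It is therefore
regular, which proves (1). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
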